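# A short proof of Duckworth's dimension criterion for double cosets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duckworth gave a criterion, in terms of dimensions of centralizers of a semisimple element, for a double coset space $X\backslash G/P$ to be infinite. His proof passes to finite groups of Lie type and uses their characters. We give a one-page proof over an arbitrary algebraically closed field, which also yields a version for arbitrary closed subgroups of a linear algebraic group. We then give short deductions of his two applications of the criterion.

## 1. Introduction

All groups are linear algebraic groups over an algebraically closed field $k$ of any characteristic, and all subgroups are closed. We write $H_s$ for the centralizer of $s$ in $H$, and $H^\circ$ for the identity component. The main theorem of [D1] is the following. (We use the numbering of the arXiv version.)

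**Theorem 1** (Dimension Criterion, [D1, Theorem 1.1]). *Let $G$ be reductive, $X$ a subgroup of maximal rank, and $P$ a parabolic subgroup with Levi factor $L$. Let $s\in X^\circ\cap L$ be semisimple. Suppose that*
$$\dim Z(G_s)+\dim G_s>\dim X_s+\dim P_s,$$
*or equivalently that $\dim Z(G_s)+\frac12\dim G_s-\dim X_s-\frac12\dim L_s>0$. Then $X_s\backslash G_s/P_s$ and $X\backslash G/P$ are infinite.*

In [D1] the hypothesis is written $s\in X\cap L$, but the proof takes $s$ in a maximal torus of $X$, that is, in $X^\circ$. The distinction matters only for disconnected $X$, where the statement is false without this reading. An example is given at the end of §2.

### Previous work

Duckworth's proof [D1, §§3–5] is the only one I know. It has five steps:

1. Reduce to a group with simply connected derived subgroup.
2. Transfer the problem to $\overline{\mathbb F}_p$ by model theory.
3. Descend to finite groups by the Lang–Steinberg theorem.
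4. Write the number of double cosets as an inner product of permutation characters, and regroup the terms by Jordan decomposition and centralizer type.
5. Estimate numbers of rational points.

The criterion is quoted and applied in [D2]. Knop and Röhrle [KR] recovered one of its applications, the classification of reductive spherical subgroups of maximal rank, from Krämer's classification [Kr] and a deformation theorem for subgroup schemes. That argument concerns $G/B$ and does not give the criterion. Fresse and Nishiyama [FN] treat related finiteness questions for Levi subgroups of $\mathrm{GL}_n$ in characteristic zero, using quivers.

### What is new

The proof below uses none of these five steps. It establishes the following more general statement, in which no group need be reductive, parabolic or of maximal rank.

**Theorem 2.** *Let $X$ and $P$ be subgroups of a linear algebraic group $G$, and let $s\in X\cap P$ be semisimple.*

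*(a) The natural map $X_s\backslash G_s/P_s\to X\backslash G/P$ has finite fibres.*

*(b) Let $Z$ be a normal subgroup of $G_s$ contained in $X\cap P$. If $\dim Z+\dim G_s>\dim X_s+\dim P_s$, then both double coset spaces are infinite.*

The tools are classical. Lemma 3 below is a known fact (see for example [An, Fact 1.2]). Its proof is a tangent-space argument in the manner of Richardson [R1], and it uses the minimal polynomial as in the standard proof that semisimple classes are closed [Bo, 9.2]. Part (a) is an instance of Richardson's finiteness principle for fixed points on homogeneous spaces [R2]. None of these results is assumed here. The contribution is the observation that this mechanism gives Duckworth's criterion directly, together with a short self-contained proof.

Section 2 is the complete proof of Theorems 1 and 2. Section 3 deduces the other two theorems of [D1].

## 2. Proof of the criterion

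**Lemma 3.** *Let $K\le \mathrm{GL}_n$, and let $f\in k[t]$ be a nonzero polynomial without repeated roots. Then $M=\{a\in K: f(a)=0\}$ is a finite union of conjugacy classes of $K$.*

*Proof.* Let $D$ be an irreducible component of $M$. It is stable under conjugation by $K^\circ$, and we show that it is a single $K^\circ$-class.

Let $a\in D$, and view tangent spaces at $a$ as spaces of matrices. Let $v\in T_aD\cap T_a(K_a)$. Then $v$ commutes with $a$, and with $\varepsilon^2=0$ we have
$$0=f(a+\varepsilon v)=\varepsilon f'(a)v .$$
The matrix $f'(a)$ is invertible, because $f(a)=0$ and $f,f'$ are coprime. So $v=0$.

Both tangent spaces lie in $T_aK$, which has dimension $\dim K$. Therefore
$$\dim D\le \dim K-\dim K_a .$$
The right side is the dimension of the $K^\circ$-class of $a$. Hence every $K^\circ$-class in $D$ is dense in $D$. Orbits are open in their closures, so any two of these classes meet, and there is only one. ∎

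**Proof of Theorem 2.** (a) Embed $G$ in $\mathrm{GL}_n$ and let $f$ be the minimal polynomial of $s$. It has no repeated roots, since $s$ is semisimple. Fix a double coset $XgP$, put $K=X\cap gPg^{-1}$, and define $M$ as in Lemma 3.

Suppose that $h=xgp$ lies in $G_s$, where $x\in X$ and $p\in P$. The equation $sh=hs$ says that
$$x^{-1}sx=g\,(psp^{-1})\,g^{-1}.$$
So $x^{-1}sx$ lies in $K$, and hence in $M$.

Suppose that a second element $h'=x'gp'\in G_s$ gives the same $K$-class, say $x'^{-1}sx'=c^{-1}(x^{-1}sx)c$ with $c\in K$. Then $y=xcx'^{-1}$ lies in $X_s$, and
$$yh'P=xcgP=xgP=hP.$$
Thus $h^{-1}yh'\in P\cap G_s=P_s$, and so $h'\in X_shP_s$. The size of the fibre over $XgP$ is therefore at most the number of $K$-classes in $M$, which is finite by Lemma 3.

(b) For $g\in G_s$, the group $X_s\cap gP_sg^{-1}$ contains $Z=gZg^{-1}$. This group is isomorphic to the stabilizer of $g$ in $X_s\times P_s$, so
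$$\dim X_sgP_s\le \dim X_s+\dim P_s-\dim Z<\dim G_s .$$
Finitely many such double cosets cannot cover $G_s$. So $X_s\backslash G_s/P_s$ is infinite, and by (a) so is $X\backslash G/P$. ∎

**Proof of Theorem 1.** A semisimple element of a connected group lies in a maximal torus. The groups $X^\circ$ and $L\cap G^\circ$ are connected and of maximal rank, so there are maximal tori $T,T'$ of $G$ with $s\in T\le X$ and $s\in T'\le L$.

Put $Z=Z(G_s^\circ)$. It is normal in $G_s$ and contains $Z(G_s)^\circ$. It centralizes $T$ and $T'$, since both lie in $G_s^\circ$. Maximal tori of the connected reductive group $G^\circ$ are self-centralizing, so $Z\le T\cap T'\le X\cap P$. Now apply Theorem 2(b).

It remains to check that the two forms of the inequality agree. For a subgroup $H$ containing a maximal torus of $G$ through $s$, with set of roots $\Phi(H)$, one has [Bo, 9.1]
$$\dim H_s=\operatorname{rank}G+\#\{\alpha\in\Phi(H):\alpha(s)=1\}.\tag{1}$$
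For each root $\alpha\notin\Phi(L)$, exactly one of $\pm\alpha$ is a root of $P$. Hence $2\dim P_s=\dim G_s+\dim L_s$, which gives the equivalence. ∎

**Remark (disconnected $X$).** Let $G=\mathrm{SL}_2(\mathbb C)$, let $X$ be the normalizer of the diagonal torus, and let $s=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)\in X\setminus X^\circ$. Let $P$ be a Borel subgroup containing the torus $L=G_s$. Then $X_s$ is finite and the inequality reads $1+1>0+1$. But $X$ has two orbits on $G/P=\mathbb P^1$. So $X^\circ$ cannot be replaced by $X$ in Theorem 1.

## 3. The two applications

Now let $G$ be simple of rank $r$, with maximal torus $T$, root system $\Phi$ and Weyl group $W$. Let $X\ge T$ be connected and reductive, with root system $\Psi$. Let $P$ be parabolic with Levi factor $L\ge T$, and write $\Phi_L=\Phi(L)$. Replacing a subgroup by its identity component or by a conjugate does not affect finiteness of the double coset space, so these assumptions lose nothing.

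The group $X$ is *spherical* if it has a dense orbit on $G/B$, where $B$ is a Borel subgroup. This is equivalent to finiteness of $X\backslash G/B$, by a theorem of Brion and Vinberg (see [Kn, Corollary 2.6] for all characteristics).

A *subsystem* of $\Phi$ is a subset stable under the reflections in its own elements. Following [D1], an $A_2$ or $B_2$ *complement* of $\Psi$ is an additively closed subsystem of that type disjoint from $\Psi$. If $\Phi\ne G_2$, every subsystem of type $A_2$ or $B_2$ is the intersection of $\Phi$ with a plane, and so is automatically closed.

Here is Table 1 of [D1], with the standard embeddings and with central tori omitted. Factors with index $0$, and $D_1$, are empty. Except in the first row, $a+b=n$.

| $\Phi$ | $\Psi$ |
|---|---|
| $A_n$ | $A_aA_b$ with $a+b=n-1$ |
| $B_n$ | $B_aD_b,\ A_{n-1}$ |
| $C_n$ | $C_aC_b,\ C_{n-1},\ A_{n-1}$ |
| $D_n$ | $D_aD_b,\ A_{n-1}$ |
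| $E_6$ | $D_5,\ A_1A_5$ |
| $E_7$ | $E_6,\ A_7,\ A_1D_6$ |
| $E_8$ | $A_1E_7,\ D_8$ |
| $F_4$ | $B_4,\ A_1C_3$ |
| $G_2$ | $A_2,\ A_1\tilde A_1$ |

Call $\Psi$ *listed* if one of the following holds:

- $\Psi=\Phi$;
- $(\Phi,\Psi)$ is in the table;
- $\Psi$ is not closed and the dual pair $(\Phi^\vee,\Psi^\vee)$ is in the table.

Like [D1], we take the following from earlier work.

**(S)** *If $\Psi$ is listed, then $X$ is spherical.*

For the entries of the table this is due to Krämer, Brundan and Lawther [Kr, Br, La]. A non-closed $\Psi$ occurs only for $B_n,C_n,F_4$ in characteristic 2 and $G_2$ in characteristic 3 [MT, Chapter 13]. There the special isogeny carries the pair to its dual, and isogenies preserve sphericity.

**Lemma 4.** *Let $R$ be a rank two subsystem that is the intersection of $\Phi$ with a plane. If $R\cap\Psi=\emptyset$ and $|R\setminus\Phi_L|\ge6$, then $X\backslash G/P$ is infinite.*

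*Proof.* The torus $S=(\bigcap_{\alpha\in R}\ker\alpha)^\circ$ has dimension $r-2$, and no root outside $R$ is trivial on it. As $S$ is irreducible, some $s\in S$ satisfies $\{\alpha:\alpha(s)=1\}=R$. Then $G_s^\circ$ is generated by $T$ and the root groups of $R$. So $Z=Z(G_s^\circ)$ satisfies $S\le Z\le T$. By (1),
$$\dim Z+(\dim G_s-\dim P_s)\ \ge\ r-2+\tfrac12|R\setminus\Phi_L|\ >\ r=\dim X_s .$$
Apply Theorem 2(b). ∎

**Lemma 5.** *Let $\Phi\neq G_2$, and let $\Psi$ be a subsystem with no $A_2$ complement. Then either $\Psi$ is listed, or $(\Phi,\Psi)$ is one of*
$$(B_n,D_aD_b),\qquad (C_n,D_aD_b)\qquad(a,b\ge1),\qquad (F_4,B_2B_2).$$
*In these three cases $\Psi$ has a $B_2$ complement.*

*Proof.* **Simply laced types.** Define $\chi:\Phi\to\mathbb Z/2$ to be $0$ on $\Psi$ and $1$ elsewhere. If $\alpha,\beta,\alpha+\beta$ are roots, then $\Psi$ contains at least one of them by hypothesis. If it contains two, it contains all three. So $\chi(\alpha+\beta)=\chi(\alpha)+\chi(\beta)$. By induction on height, $\chi$ is the restriction of a homomorphism $\mathbb Z\Phi\to\mathbb Z/2$. This argument does not need $\Phi$ to be irreducible.

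Thus $\Psi$ is either $\Phi$ or the root system of the centralizer of an involution in the complex adjoint group. The classical list of these centralizers [BdS] is given by the rows $A$, $D$, $E$ of the table.

**Types $B_n$ and $C_n$.** Apply the same argument to $D_n=\{\pm e_i\pm e_j\}\subset\Phi$. We obtain
$$\Psi\cap D_n=\{\alpha\in D_n:(\lambda,\alpha)\text{ is even}\}$$
for some $\lambda$ in the dual lattice $\mathbb Z^n\cup(\mathbb Z+\frac12)^n$. Call the remaining roots of $\Phi$, which are multiples of the $e_i$, *coordinate roots*.

If $\lambda\in(\mathbb Z+\frac12)^n$, change signs so that all $\lambda_i\equiv\frac12 \pmod 2$. Then $\Psi\cap D_n=A_{n-1}$. No reflection in a coordinate root preserves this set, so $\Psi=A_{n-1}$.

If $\lambda\in\mathbb Z^n$, the parities of the $\lambda_i$ split the indices into two blocks, one possibly empty, and $\Psi\cap D_n=D_aD_b$. The reflection group of $\Psi$ permutes each block transitively. So $\Psi$ contains all or none of the coordinate roots of each block. Writing $Y$ for $B$ or $C$, we find that $\Psi$ is $Y_aY_b$, or $Y_aD_b$, or $D_aD_b$ with $a,b\ge1$.

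The first two are listed: the closed ones are in the table, and the others have their duals in the table. In the third case, take $i,j$ in different blocks. Then $\Phi\cap\langle e_i,e_j\rangle$ is a $B_2$ complement.

**Type $F_4$.** The long roots and the short roots each form a system $D_4$. By the simply laced case, the long and short parts of $\Psi$ each have type $D_4$, $A_3$ or $4A_1$.

If neither part is $4A_1$, their ranks prevent them from being orthogonal, so $\Psi$ is irreducible. It is not $B_m$ or $C_m$, since in those systems the roots of one length form $mA_1$. Hence $\Psi=\Phi$.

Otherwise, after dualizing if necessary and applying $W$, the short part is $\{\pm e_1,\dots,\pm e_4\}$. Then $\Psi\subseteq B_4$, and the previous case gives $\Psi=B_4$, $B_3B_1$ or $B_2B_2$. The first two are listed, as are their duals $C_4$ and $A_1C_3$. For $B_2B_2$, with blocks $\{1,2\}$ and $\{3,4\}$, the system $\Phi\cap\langle e_1-e_3,e_2-e_4\rangle$ is a $B_2$ complement. Dualizing preserves both the type $B_2B_2$ and the existence of such a complement. ∎

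**Theorem 6** (cf. [D1, Theorem 1.2]). *The group $X$ is spherical if and only if $\Psi$ is listed. For $G\ne G_2$, this holds if and only if $\Psi$ has no $A_2$ or $B_2$ complement.*

*Proof.* Let $G\ne G_2$. If $\Psi$ is listed, then $X$ is spherical by (S). If $X$ is spherical, then $\Psi$ has no complement, by Lemma 4 with $P=B$. If $\Psi$ has no complement, it is listed by Lemma 5.

In $G_2$, every subsystem of rank two is listed. If $\Psi$ has smaller rank, then
$$\dim X\le4<5\le\dim G/P\quad\text{for every }P\ne G,\tag{2}$$
so $X$ is not spherical. ∎

The statement in [D1] is for closed $\Psi$ and asserts the complement condition for $G_2$ as well. The only possible complement there is the $A_2$ of long roots. So that assertion holds with one exception: a long $A_1$ has no complement but is not spherical.

**Theorem 7** ([D1, Theorem 1.3]). *If $G=F_4$, assume that $P$ is not the maximal parabolic of an end node. If $X\backslash G/P$ is finite, then $X$ or $L$ is spherical.*

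*Proof.* Suppose that neither is spherical. Then $P\neq G$, and by (S) neither $\Psi$ nor $\Phi_L$ is listed. We show that $X\backslash G/P$ is infinite. For $G_2$ this follows from (2). Otherwise Lemma 5 gives a complement $R$ of $\Psi$.

*Suppose that $R$ has type $B_2$.* Since $W$ acts irreducibly, the $W$-translates of $R$ do not all lie in the span of $\Phi_L$. After conjugating $P$ by an element of $W$, the set $R\cap\Phi_L$ therefore lies in a line. Then $|R\setminus\Phi_L|\ge6$, and Lemma 4 applies.

*Suppose that $R$ has type $A_2$.* All $A_2$ subsystems of a given root length are $W$-conjugate. Indeed, each is conjugate to one spanned by a single bond of the Dynkin diagram [Bou, VI, §1.7, Proposition 24]. Adjacent single bonds are conjugate inside the $A_3$ they span, and the single bonds of a given root length form a connected graph.

It therefore suffices to show that $\Phi_L$ has an $A_2$ complement of the same length as $R$. We can then conjugate $P$ so that $R\cap\Phi_L=\emptyset$, and apply Lemma 4. Suppose that there is no such complement.

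If $G\ne F_4$, all $A_2$ subsystems have the same length. Lemma 5 then gives $\Phi_L=D_aD_b$ in $B_n$ or $C_n$, and $n\ge3$ because $\Phi$ contains $R$. So for some $i\ne j$, the system $\Phi_L$ contains both $e_i+e_j$ and $e_i-e_j$, but no coordinate root. This is impossible, because $\Phi_L$ contains every root in its span.

If $G=F_4$, apply the simply laced case of Lemma 5 to the roots of the same length as $R$. It shows that $\Phi_L$ contains $D_4$, $4A_1$ or $A_3$. As $\Phi_L$ has rank at most 3, it has rank exactly 3 and contains $A_3$. Deleting a middle node leaves $A_1A_2$, which contains no $A_3$. So $P$ belongs to an end node, contrary to hypothesis. ∎

Listed subsystems have rank at least $r-1$. So Theorems 6 and 7 also give [D1, Corollary 1.4]: if $X\backslash G/P$ is finite for a proper, non-maximal parabolic subgroup $P$, then $X$ is spherical.
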